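\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left[#1\right]}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\allowdisplaybreaks

\begin{document}
\title{Second-Order Asymptotics of Variable-Length Stop-Feedback Codes with Any Number of Decoding Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study variable-length stop-feedback codes over a discrete memoryless channel when the receiver may decode at only $L$ times, chosen in the code design. For average decoding time $N$ and error probability $\epsilon\in(0,1)$, we determine the logarithm of the maximum message set size up to $O(\log N)$, uniformly over all $L\ge2$. For fixed $L$, the result shows that the nested-logarithm second-order term achieved by Yavas, Kostina, and Effros is optimal, and it gives the exact third-order term. For growing $L$, the back-off from $\frac{NC}{1-\epsilon}$ on a channel with capacity $C$ and positive dispersion is $o(\sqrt N)$ if and only if $L-\log^*N\to\infty$. For a class of channels that contains all those with positive capacity and positive transition probabilities, we also prove that the achievability bound $\frac{NC}{1-\epsilon}-\log N+O(1)$ of Polyanskiy, Poor, and Verd\'u for $L=\infty$ is tight, and we find the exact second-order term for every sequence $L=L(N)\ge2$.
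\end{abstract}

\section{Introduction}
A receiver that can tell the transmitter when to stop is able to fit the length of a transmission to the noise it has seen. Codes that use feedback only for this purpose are called variable-length stop-feedback (VLSF) codes. They model incremental redundancy protocols, in which acknowledgments are sent at a limited number $L$ of prearranged times. This paper determines how the largest message set size depends on $L$.

\subsection{Literature Review on Stop-Feedback Codes}
Forney \cite{forney} derives an achievable error exponent for stop feedback, and Ginzach \emph{et al.} \cite{ginzach} find the exact random-coding exponent for the binary symmetric channel (BSC). Polyanskiy \emph{et al.} \cite{ppv11} fix the error probability $\epsilon$ and the average decoding time $N$ and allow decoding after every symbol. They show that the logarithm of the message set size falls short of $\frac{NC}{1-\epsilon}$ by at most $\log N+O(1)$, and that it cannot exceed this value by more than $O(1)$.

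With full feedback, the coefficient of $\log N$ is now known to be $-C/C_1$ whenever $C_1$, the largest relative entropy between two rows of the channel matrix, is finite. Achievability is due to Yavas and Tan \cite{yavastan} and the converse to Yavas \cite{yavas26}. For stop feedback, these results place the coefficient between $-1$ and $-C/C_1$, and \cite{yavas26} lists closing this gap as an open problem.

For finitely many decoding times, Vakilinia \emph{et al.} \cite{vakilinia} optimize the schedule numerically under a Gaussian model of the decoding time. Yavas, Kostina, and Effros \cite{yke} prove that a second-order term of order $\sqrt{N\log_{(L-1)}N}$ is achievable for fixed $L$, where $\log_{(k)}$ is the $k$-fold logarithm. They show that their schedule is second-order optimal within their own construction, and they prove a converse for uniformly spaced times on symmetric channels. They leave open whether some other code has a better second-order term. Yang \emph{et al.} \cite{yang} and Sun \emph{et al.} \cite{sun} refine the numerical evaluation of achievability bounds. \"Ostman \cite{ostman} gives a non-asymptotic converse for a prescribed schedule by applying the meta-converse to prefixes of the codebook.

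\subsection{Contributions of This Work}
\begin{enumerate}
\item Theorem~\ref{thm:main} gives achievability and converse bounds that agree up to $O(\log N)$, uniformly in $L\ge2$, for every discrete memoryless channel (DMC) with positive dispersion. Both are expressed through a scalar Gaussian quantization problem.
\item Theorem~\ref{thm:regimes} evaluates these bounds. For fixed $L$, it settles the question in \cite{yke} and identifies the third-order term. It also shows that about $\log^*N$ decoding times must be spent before the back-off drops below order $\sqrt N$.
\item Theorem~\ref{thm:dense} shows that the coefficient of $\log N$ for $L=\infty$ is $-1$, with an $O(1)$ remainder. It applies to every DMC with $C>0$ and $C_1<\infty$, and to some others. This closes the gap stated in \cite{yavas26}.
\item Theorem~\ref{thm:all} shows that, on the same channels, the two back-offs add. This gives the exact second-order term for every sequence $L(N)\ge2$.
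\end{enumerate}
Table~\ref{tab} collects the results. Section~\ref{sec:prelim} fixes the notation, Sections~\ref{sec:sparse} and~\ref{sec:dense} state the theorems, and Section~\ref{sec:concl} lists what remains open. Complete proofs are in the appendices.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.9}
\caption{The back-off $nC-\log M^*(N,L,\epsilon)$, where $n=N/(1-\epsilon)$. Rows marked $\dagger$ assume Definition~\ref{def:sn}; without it, the back-off in these rows is $O(\log N)$.}
\label{tab}
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Number of decoding times}&\textbf{Back-off}&\textbf{Theorem}\\\hline
Fixed $L\ge2$&$\sqrt{nV\log_{(L-1)}N}+(\kappa_L+o(1))\sqrt{nV/\log_{(L-1)}N}$&\ref{thm:regimes}\\\hline
$L=\log^*N+O(1)$&$\Theta(\sqrt N)$&\ref{thm:regimes}\\\hline
$L-\log^*N\to\infty$, $L=o(\sqrt N/\log N)$&$(1+o(1))\sqrt{2\pi nV}/(L-\log^*N)$&\ref{thm:regimes}\\\hline
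$L=\Omega(\sqrt N/\log N)$ $\dagger$&$(1+o(1))\big(\sqrt{2\pi nV}/L+\log N\big)$&\ref{thm:all}\\\hline
$L=\infty$ $\dagger$&$\log N+O(1)$&\ref{thm:dense}\\\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Logarithms are natural. We put $\log_{(0)}x=x$, $\log_{(k)}x=\log\log_{(k-1)}x$, and $\log^*x=\min\{k\ge0\colon\log_{(k)}x\le1\}$. We write $[M]=\{1,\dots,M\}$, $x^t=(x_1,\dots,x_t)$, $x^+=\max\{x,0\}$, and $\E{X;\mc A}=\E{X1_{\mc A}}$. The variable $Z$ is standard Gaussian, with density $\phi$ and tail $Q(z)=\Prob{Z>z}$.

The letters $K$ and $c$ denote positive constants that may change from line to line. Unless stated otherwise, they and the constants in $O(\cdot)$ depend only on the channel and $\epsilon$. They never depend on $L$ or on the code.

\subsection{Discrete Memoryless Channel and Information Density}
The channel $P_{Y|X}$ has finite alphabets $\mc X$ and $\mc Y$ and capacity $C$. We say that $y$ is reachable from $x$ if $P_{Y|X}(y|x)>0$, and we discard outputs that are not reachable from any input. The capacity-achieving output distribution $P_Y^*$ is then unique and strictly positive. The information density is
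\begin{equation}
\imath(x;y)=\log\frac{P_{Y|X}(y|x)}{P_Y^*(y)},\qquad \imath(x^t;y^t)=\sum_{j=1}^t\imath(x_j;y_j).
\end{equation}
Every input satisfies $D(P_{Y|X=x}\|P_Y^*)\le C$. Let $\mc X^*$ be the set of inputs with equality. The capacity-achieving input distributions form the polytope $\Pi$ of distributions that are supported on $\mc X^*$ and induce $P_Y^*$. The dispersion is
\begin{equation}
V=\min_{P_X\in\Pi}\Var{\imath(X;Y)}=\min_{P_X\in\Pi}\E{\Var{\imath(X;Y)\mid X}}.
\end{equation}

\section{VLSF Codes with $L$ Decoding Times}\label{sec:sparse}
\subsection{Code Definition}
We use the model of \cite[Def.~1]{yke}.
\begin{definition}
An $(N,L,M,\epsilon)$-VLSF code consists of
\begin{enumerate}
\item integers $0\le n_1<\dots<n_L$, the decoding times;
\item a random variable $U$ known to both terminals and independent of the message $W$, which is uniform on $[M]$;
\item an encoder that maps $(U,W)$ to the input sequence $X_1,X_2,\dots$;
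\item a stopping time $\tau\in\{n_1,\dots,n_L\}$ of the filtration generated by $U$ and the outputs, with $\E\tau\le N$;
\item a decoder that maps $(U,Y^\tau)$ to an estimate $\hat W$, with $\mathbb P[\hat W\ne W]\le\epsilon$.
\end{enumerate}
For $L=\infty$, every non-negative integer is a decoding time.
\end{definition}
Let $M^*(N,L,\epsilon)$ be the largest $M$ for which such a code exists. It is nondecreasing in $L$. We fix $\epsilon\in(0,1)$ and put
\begin{equation}
n=\frac N{1-\epsilon},\qquad \rho=C\sqrt{\frac nV},\qquad \delta(N,L)=nC-\log M^*(N,L,\epsilon).
\end{equation}
We call $\delta(N,L)$ the back-off.

\subsection{Related Work}
For $L=\infty$, \cite[Ths.~2 and 4]{ppv11} give
\begin{equation}\label{eq:ppv}
-O(1)\le\delta(N,\infty)\le\log N+O(1).
\end{equation}
If $C>0$ and $C_1<\infty$, then \cite[Th.~1]{yavas26} raises the left side to $\frac C{C_1}\log N+o(\log N)$, where $C/C_1<1$. These lower bounds on $\delta$ apply to every $L$. For fixed $L\ge2$ and $V>0$, \cite[Th.~2]{yke} gives
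\begin{equation}\label{eq:yke}
\delta(N,L)\le\sqrt{nV\log_{(L-1)}N}+O\Big(\sqrt{N/\log_{(L-1)}N}\Big).
\end{equation}

\subsection{Our Matching Bounds}
A \emph{grid} is a list $z_1\le\dots\le z_k\le z_{k+1}=\rho$. Its quantizer $q$ maps $z\le\rho$ to the smallest $z_i\ge z$, and maps $z>\rho$ to $\rho$. Define
\begin{equation}\label{eq:G}
G_k(\rho)=\inf\E{q(Z)}=\inf_{z_1\le\dots\le z_k\le z_{k+1}=\rho}\Big\{z_1+\sum_{i=1}^k(z_{i+1}-z_i)Q(z_i)\Big\},
\end{equation}
and let $G_\infty(\rho)=\inf_kG_k(\rho)=\E{\min\{Z,\rho\}}$.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$ and a DMC with $V>0$. As $N\to\infty$, uniformly in $L\in\{2,3,\dots\}\cup\{\infty\}$,
\begin{equation}\label{eq:main}
\log M^*(N,L,\epsilon)=nC-\sqrt{nV}\,G_{L-1}(\rho)+O(\log n).
\end{equation}
The achievability part holds in the sharper form
\begin{equation}\label{eq:ach}
\delta(N,L)\le\sqrt{nV}\,G_{L-1}(\rho)+\log n+O\Big((1+G_{L-1}(\rho))\sqrt{\log n}\Big).
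\end{equation}
\end{theorem}
\begin{IEEEproof}[Proof sketch]
The two constraints on the code imply $\E\tau+n\,\mathbb P[\hat W\ne W]\le n$, so an error costs as much as $n$ channel uses. One decoding time has to be early, so that a fraction of about $\epsilon$ of the transmissions can be abandoned. In the remaining transmissions, the time at which the message becomes decodable is at best Gaussian, with mean $(\log M)/C$ and standard deviation $\sqrt{nV}/C$. The code rounds this time up to one of the other $L-1$ decoding times. If all of them fail, it pays a further $n$, which is $\rho$ standard deviations. This is the problem \eqref{eq:G}.

The achievability part uses the code of \cite{yke} with a schedule taken from \eqref{eq:G}. The converse must also handle codewords of arbitrary composition and receivers that abandon transmissions on the basis of early outputs. See Appendix~\ref{app:main}.
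\end{IEEEproof}

If $V=0<C$, then $\imath(X^t;Y^t)=tC$ almost surely under some $P_X\in\Pi$. The same code with decoding times $0$ and $\lfloor n\rfloor-1$, together with \eqref{eq:ppv}, then gives $\delta(N,L)=O(\log n)$ for all $L\ge2$.

\begin{theorem}\label{thm:regimes}
Under the assumptions of Theorem~\ref{thm:main}, let $L=L(N)\ge2$.
\begin{enumerate}
\item If $L-\log^*N\to-\infty$, and in particular if $L$ is fixed, then
\begin{equation}\label{eq:fixed}
\log M^*(N,L,\epsilon)=\frac{NC}{1-\epsilon}-\sqrt{\frac{NV}{1-\epsilon}}\Bigg(\sqrt{\log_{(L-1)}N}+\frac{\kappa_L+o(1)}{\sqrt{\log_{(L-1)}N}}\Bigg),
\end{equation}
where $\kappa_2=1+\frac12\log\frac{C^2}{2\pi V(1-\epsilon)}$ and $\kappa_L=1-\frac12\log(2\pi)$ for $L\ge3$.
\item If $L-\log^*N$ is bounded, then $\delta(N,L)=\Theta(\sqrt N)$.
\item If $L-\log^*N\to+\infty$, then
\begin{equation}
\delta(N,L)=(1+o(1))\frac{\sqrt{2\pi nV}}{L-\log^*N}+O(\log N).
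\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:regimes}.
\end{IEEEproof}

Thus \eqref{eq:yke} is tight, including the order of its remainder. For $L\ge3$, the constant $\kappa_L$ agrees with the one obtained by optimizing the schedule within the construction of \cite[App.~B]{yke}; \eqref{eq:fixed} shows that no code does better. The term $\log^*N$ counts the decoding times needed to bridge the distance between the typical decoding time and the cost of an error.

\section{VLSF Codes with Many Decoding Times}\label{sec:dense}
Once $L$ reaches order $\sqrt N/\log N$, the remainder in \eqref{eq:main} is no longer negligible. Its size depends on the zeros of the channel matrix. For the binary erasure channel, the zero-error codes of \cite{devassy}, combined with stopping at time zero, give $\delta(N,\infty)=O(1)$. A converse of order $\log N$ therefore needs a hypothesis.

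\begin{definition}\label{def:sn}
Call two outputs equivalent if they are reachable from the same inputs, and let $\langle y\rangle$ be the equivalence class of $y$. The channel is \emph{strongly nonsingular} if
\begin{equation}
\E{\Var{\imath(X;Y)\mid X,\langle Y\rangle}}>0\quad\text{for every }P_X\in\Pi.
\end{equation}
\end{definition}
Such channels have $V>0$. If $C_1<\infty$, then all transition probabilities are positive and there is a single class. In that case $\imath(x;\cdot)$ can be constant only if it is zero. Hence every DMC with $C>0$ and $C_1<\infty$ is strongly nonsingular.

\begin{theorem}\label{thm:dense}
Fix $\epsilon\in(0,1)$ and a strongly nonsingular DMC. Then
\begin{equation}
\log M^*(N,\infty,\epsilon)=\frac{NC}{1-\epsilon}-\log N+O(1).
\end{equation}
\end{theorem}
\begin{IEEEproof}[Proof sketch]
Achievability is \eqref{eq:ppv}. For a random code, stopping at information density $\log M+s$ causes an error with probability of order $e^{-s}$. We show that no code does substantially better.

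Consider a Markov chain on output sequences that redraws one coordinate at a time. Its transition operator is positive semidefinite, so a chain started in the stopping set returns to that set at least as often as independent sampling would. After many steps, it almost never returns to the decoding region in which it started. Its passages between different decoding regions are bounded in terms of the error probability. Since an error costs $n$ channel uses, this forces $s\ge\log n-O(1)$ on average. See Appendix~\ref{app:dense}.
\end{IEEEproof}

Applying a positive semidefinite kernel to pairs of codewords is a classical way to bound minimum distance \cite{delsarte,navon}. Here we apply one to decoding regions. The argument needs the inputs to be independent of past outputs, so it does not extend to full feedback. Indeed, by \cite{yavastan,yavas26} and Theorem~\ref{thm:dense}, full feedback gains $(1-C/C_1)\log N+o(\log N)$ nats over stop feedback when $C>0$ and $C_1<\infty$.

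\begin{theorem}\label{thm:all}
Fix $\epsilon\in(0,1)$ and a strongly nonsingular DMC. For every sequence $L=L(N)\in\{2,3,\dots\}\cup\{\infty\}$,
\begin{equation}
\log M^*(N,L,\epsilon)=nC-(1+o(1))\Big(\sqrt{nV}\,G_{L-1}(\rho)+\log n\Big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:all}.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
Threshold decoding with a well-chosen schedule is second-order optimal for every number of decoding times $L\ge2$ on strongly nonsingular channels. It is optimal up to $O(\log N)$ on every DMC with positive capacity.

We have not determined the coefficient of $\log N$ for $L=\infty$ on all channels outside Definition~\ref{def:sn}; the Z-channel is the simplest open case. We have also not determined the $O(\log N)$ term in \eqref{eq:main} for bounded $L$, and we do not treat the Gaussian and multi-transmitter models of \cite{yke}.

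\appendices
\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
For $L=\infty$, both claims follow from \eqref{eq:ppv}, so let $L$ be finite. In all appendices, $k=L-1$, $G=G_k(\rho)$, and $n$ is sufficiently large.

\subsection{Supporting Lemmas}
\begin{lemma}\label{lem:G}
Fix $\alpha_0\in(0,1)$. For large $\rho$ and every $k\ge1$, the following hold.
\begin{enumerate}
\item $G_k(\rho)$ is nondecreasing in $\rho$, nonincreasing in $k$, and satisfies $-e^{-\rho^2/2}\le G_k(\rho)\le\sqrt{2\log\rho}+1$.
\item Every grid satisfies $z_{i+1}Q(z_i)\le\E{|q(Z)|}\le\E{q(Z)}+1$ for $i\in[k]$.
\item For $\alpha\in[\alpha_0,1]$, we have $G_k(\alpha\rho)\ge\alpha G_k(\rho)-O(\rho^{-1}\log\rho)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Truncating a grid at a smaller $\rho$, or adding a point, can only lower $q$. The lower bound in part 1 follows from $q(Z)\ge\min\{Z,\rho\}$. The upper bound uses the single point $\sqrt{2\log\rho}$. Part 2 holds because $q(Z)\ge z_{i+1}$ when $Z>z_i$, and because the negative part of $q(Z)$ has mean at most $1/\sqrt{2\pi}$.

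For part 3, take a grid for $\alpha\rho$ whose value is within $1/\rho$ of the infimum. Its value is $H+\alpha\rho Q(z_k)$, where $H=\E{q(Z);Z\le z_k}\ge-\phi(z_k)$. Parts 1 and 2 give $Q(z_k)=O(\rho^{-1}\sqrt{\log\rho})$, and hence $\phi(z_k)=O(\rho^{-1}\log\rho)$. Using the same $k$ points for $\rho$ gives
\[
\alpha G_k(\rho)\le\alpha H+\alpha\rho Q(z_k)\le H+\alpha\rho Q(z_k)+\phi(z_k),
\]
which proves the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:md}
Fix $a\ge1$. Let $B$ be a sum of independent zero-mean random variables bounded by $a$ in absolute value. Suppose that $|\Var B-nv|\le a\sqrt{n\log n}$ for some $v\in[1/a,a]$. There is a $K$, depending only on $a$, such that for large $n$, all $|z|\le a\sqrt{\log n}$, and $r=K(1+|z|)\sqrt{\log n}$,
\begin{equation}
\Prob{B<-z\sqrt{nv}-r}\le Q(z)\le\Prob{B<-z\sqrt{nv}+r}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $s^2=\Var B$. Feller's extension of Cram\'er's theorem to bounded independent summands \cite{feller} gives
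\[
\Prob{\pm B>us}=Q(u)\big(1+O((1+u^3)/s)\big)
\]
uniformly for $0\le u\le s^{1/3}$. Since $-(\log Q)'(u)\ge c(1+|u|)$ for $u\ge-1$, the relative error is absorbed by shifting $u$ by $O((1+u^2)/s)$. This moves $us$ by $O(1+u^2)$. Apply this to $-B$ if $z\ge0$, and to $B$ and the complementary event if $z<0$. Finally, $s=\sqrt{nv}+O(\sqrt{\log n})$.
\end{IEEEproof}

\subsection{Achievability Proof}
Let $P_X\in\Pi$ attain $V$, and let $S_t=\imath(X^t;Y^t)$ for inputs drawn independently from $P_X$. By \cite[Th.~1]{yke}, for any $\gamma$, $M$, and integers $0<t_1\le\dots\le t_k$, there is a code with these decoding times whose error probability and average decoding time are at most
\begin{equation}\label{eq:ykeone}
\Prob{S_{t_k}<\gamma}+Me^{-\gamma}\qquad\text{and}\qquad t_1+\sum_{i=1}^{k-1}(t_{i+1}-t_i)\Prob{S_{t_i}<\gamma},
\end{equation}
respectively.

Take a grid within $1/n$ of the infimum in \eqref{eq:G}, and clip $z_1,\dots,z_k$ to $[-y,y]$ with $y=2\sqrt{\log n}$. Clipping raises $\E{q(Z)}$ by at most $\rho Q(y)+\E{(Z-y)^+}\le1/n$. For constants $K_1$ and $K_2$, set
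\begin{align}
\gamma&=nC-\sqrt{nV}\,G-K_2(1+G)\sqrt{\log n},\qquad M=\lfloor e^\gamma/n\rfloor,\\
t(z)&=\Big\lceil\tfrac1C\big(\gamma+z\sqrt{nV}+K_1(1+|z|)\sqrt{\log n}\big)\Big\rceil,\qquad t_i=t(z_i).
\end{align}
For large $n$, $t(\cdot)$ is nondecreasing and $t_i=n+O(\sqrt{n\log n})$, with a constant that does not depend on $K_1$ or $K_2$. By Lemma~\ref{lem:md}, a large enough $K_1$ ensures that $\Prob{S_{t_i}<\gamma}\le Q(z_i)$.

The error probability is thus at most $\epsilon'=Q(z_k)+1/n$, and Lemma~\ref{lem:G} gives $Q(z_k)\le(G+2)/\rho$. Since $nC=\rho\sqrt{nV}$, the average decoding time $N'$ satisfies
\begin{align}
C(N'+n\epsilon')&\le C\,\E{t(q(Z));Z\le z_k}+C(t_k+n)Q(z_k)+C\notag\\
&\le\gamma+\sqrt{nV}\,\E{q(Z)}+K_1\sqrt{\log n}\,\big(1+\E{|q(Z)|}\big)+|Ct_k-\gamma|Q(z_k)+2C\notag\\
&\le\gamma+\sqrt{nV}\,G+O\big((1+G)\sqrt{\log n}\big).
\end{align}
For large enough $K_2$, the right side is at most $nC$, that is, $N'\le n(1-\epsilon')$.

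As in \cite{ppv11,yke}, use this code with probability $\frac{1-\epsilon}{1-\epsilon'}$ and otherwise stop at time zero. The resulting code has at most $L$ decoding times, error probability at most $\epsilon$, and average decoding time at most $(1-\epsilon)n=N$. This proves \eqref{eq:ach}. The remainder in \eqref{eq:ach} is $O(\log n)$ by Lemma~\ref{lem:G}.

\subsection{Converse Proof}\label{app:conv}
Consider a code with $M=M^*(N,L,\epsilon)$, and write $\delta=\delta(N,L)$. By \eqref{eq:ppv} and \eqref{eq:ach},
\begin{equation}\label{eq:apriori}
-K\le\delta\le K\sqrt{n\log n}.
\end{equation}
Extend the codewords arbitrarily to infinite sequences, and let the channel keep running after time $\tau$. Let $\mc C=\{\hat W=W\}$, and let $\mc F_t$ be generated by $(U,W,Y^t)$. The whole input sequence $\mb X$ is $\mc F_0$-measurable. For a large constant $A\ge1$, put
\begin{equation}
w=A\sqrt{n\log n},\qquad t_0=\lceil2w/\epsilon\rceil,\qquad t_-=\lfloor n-w\rfloor,\qquad t_+=\lfloor n+w\rfloor.
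\end{equation}

\subsubsection{A change of measure}
This step does not involve $L$ and will be reused for $L=\infty$. As in fixed-length converses \cite{ppv10,tt}, we let the auxiliary output distribution depend on the type of the codeword.

Let $P_{\mb x}$ be the type of the first $t_-$ symbols of $\mb x$, and let $P'_{\mb x}$ be the output distribution that it induces. Put
\[
R_{\mb x}=\tfrac12(P'_{\mb x}+P_Y^*),\qquad \eta=\|P'_{\mb X}-P_Y^*\|_1+P_{\mb X}(\mc X\setminus\mc X^*),
\]
and define
\[
\tilde S_t=\sum_{j=1}^t\log\frac{P_{Y|X}(Y_j|X_j)}{R_{\mb X}(Y_j)},\qquad \tilde B_t=\tilde S_t-\mathbb E[\tilde S_t\mid\mc F_0].
\]
Given $\mc F_0$, the increments of $\tilde S_t$ are independent. They are bounded because $R_{\mb X}\ge P_Y^*/2$.

The average conditional mean of the first $t_-$ increments is
\[
\sum_xP_{\mb X}(x)D(P_{Y|X=x}\|P_Y^*)-D(P'_{\mb X}\|P_Y^*)+D(P'_{\mb X}\|R_{\mb X}).
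\]
By convexity, $D(P'_{\mb X}\|R_{\mb X})\le\frac12D(P'_{\mb X}\|P_Y^*)$. Pinsker's inequality then bounds the displayed quantity by $C-c\eta^2$. Each later increment has conditional mean at most $C+K\eta$. Hence $\mathbb E[\tilde S_{t_-}|\mc F_0]\le t_-C$, and
\begin{equation}\label{eq:mean}
\mathbb E[\tilde S_t\mid\mc F_0]\le tC-cn\eta^2+Kw\eta\qquad\text{for }t_-\le t\le t_+.
\end{equation}

Let $v$ be the average conditional variance of the first $t_-$ increments. By Hoffman's bound \cite{hoffman}, the distance from a point to a fixed nonempty polyhedron is at most a constant times the violation of its defining constraints. So $P_{\mb X}$ is within $K\eta$ of $\Pi$, and
\begin{equation}\label{eq:var}
V-K\eta\le v\le K.
\end{equation}

Put $\gamma_0=\log M-(|\mc X|+3)\log n$. Fix $t$ and a value of $U$, and let $\mb x_m$ be the codewords. The sets $\mc D_m\subseteq\mc Y^t$ on which the decoder has output $m$ by time $t$ are disjoint, and $R_{\mb x}$ takes at most $n^{|\mc X|}$ values. Therefore,
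\begin{equation}
\mathbb P[\mc C,\ \tau\le t,\ \tilde S_t<\gamma_0\mid U]\le\frac{e^{\gamma_0}}M\sum_mR_{\mb x_m}^t(\mc D_m)\le n^{-3}.
\end{equation}
Let $\mc S$ be $\mc C$ with these events removed for all $t\le t_+$. Let $T=\tau$ on $\mc S$, and $T=\infty$ otherwise. Then
\begin{equation}\label{eq:T}
\Prob{\mc C\setminus\mc S}\le2n^{-2},\qquad \{T\le t\}\subseteq\{\tilde S_t\ge\gamma_0\}\quad\text{for }t\le t_+.
\end{equation}
For large $A$, Hoeffding's inequality with \eqref{eq:apriori} and \eqref{eq:mean} gives
\begin{equation}\label{eq:hoef}
\Prob{T\le t_-}\le n^{-2},\qquad \Prob{T\le t_+,\ \eta>n^{-1/5}}\le n^{-2}.
\end{equation}

\subsubsection{The first decoding time is early}
By \eqref{eq:T} and \eqref{eq:hoef}, $\Prob{\tau>t_-}\ge1-\epsilon-3n^{-2}$. Since $n_1\le N<t_-$,
\[
(1-\epsilon)n\ge\E\tau\ge n_1+(t_--n_1)\Prob{\tau>t_-}\ge\epsilon n_1+(1-\epsilon)t_--3/n.
\]
Hence $n_1\le t_0$, and at most $k$ decoding times exceed $t_0$.

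\subsubsection{The cost of continuing past $t_0$}
Define the cost $\Psi=\tau+n1_{\mc S^c}$. The constraints on the code and \eqref{eq:T} give
\begin{equation}\label{eq:cost}
\E\Psi\le n+2/n.
\end{equation}
We claim that, on the event $\{\tau>t_0,\ |\tilde B_{t_0}|\le n^{1/3}\}$,
\begin{equation}\label{eq:claim}
C\,\E{\Psi\mid\mc F_{t_0}}\ge\log M-\tilde B_{t_0}+\sqrt{nV}\,G-K\log n.
\end{equation}
In the rest of this step, probabilities are conditional on $\mc F_{t_0}$ and evaluated on that event. There, $\Psi=T$ on $\mc S$, and $\Psi\ge n+t_0\ge t_+$ off $\mc S$.

Suppose first that $\eta>n^{-1/5}$. Then \eqref{eq:mean}, \eqref{eq:T}, and Hoeffding's inequality give $\Prob{T\le t_+}\le n^{-2}$. The left side of \eqref{eq:claim} is then at least $(n+w)C-O(1)$. For large $A$, this exceeds the right side, by \eqref{eq:apriori} and Lemma~\ref{lem:G}.

Now suppose that $\eta\le n^{-1/5}$. For constants $K_1$ and $K_2$, put
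\begin{equation}
\sigma=\sqrt{nv},\qquad \mu=\log M-\tilde B_{t_0}+K_1w\eta-K_2\log n,\qquad z(t)=\frac{tC-\mu}\sigma.
\end{equation}
If $A$ is large, then $|\mu-nC|\le wC/2$ for any fixed $K_1,K_2$ and all large $n$. Consequently, $z(t)=O(\sqrt{\log n})$ on $[t_-,t_+]$, and both $Q(z(t_+))$ and $1-Q(z(t_-))$ are at most $n^{-2}$.

For $t\in[t_-,t_+]$, the sum $\tilde B_t-\tilde B_{t_0}$ has variance $nv+O(w)$. By Lemma~\ref{lem:md}, it is less than $\mu-tC+K\log n$ with probability at least $Q(z(t))$. When this happens, \eqref{eq:mean} gives
\[
\tilde S_t<\log M+(K_1+K)w\eta-cn\eta^2+(K-K_2)\log n.
\]
The two terms containing $\eta$ sum to at most $(K_1+K)^2A^2(\log n)/(4c)$. So for any $K_1$, a large enough $K_2$ makes the right side at most $\gamma_0$. By \eqref{eq:T},
\begin{equation}\label{eq:dom}
\Prob{T>t}\ge Q(z(t))\qquad\text{for }t_-\le t\le t_+.
\end{equation}

Let $b_1<\dots<b_j$ be the decoding times in $(t_-,t_+]$. There are two cases.
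\begin{itemize}
\item Some decoding time larger than $t_0$ lies outside this interval. Then $j\le k-1$, and we put $b_{j+1}=t_+$.
\item There is no such time. Then $j\le k$ and $\Psi\ge n+t_-$ off $\mc S$, and we put $b_{j+1}=n+t_-$.
\end{itemize}
In both cases, whenever $T>t_-$,
\[
\Psi\ge b_1+\sum_{i=1}^j(b_{i+1}-b_i)1\{T>b_i\}.
\]
The right side is at most $2n$, and $\Prob{T\le t_-}\le n^{-2}$ by \eqref{eq:dom}. Writing $z_i=z(b_i)$ and $\rho'=z(n+t_-)$, we obtain
\begin{equation}\label{eq:grid}
C\,\E{\Psi\mid\mc F_{t_0}}\ge\mu+\sigma\Big(z_1+\sum_{i=1}^j(z_{i+1}-z_i)Q(z_i)\Big)-O(1)\ge\mu+\sigma G_k(\rho')-O(1).
\end{equation}
In the second case, the expression in parentheses is the value of a grid for $\rho'$. In the first case, it becomes one after adding $(\rho'-z_{j+1})Q(z_{j+1})\le\rho'n^{-2}$.

We have $\rho'=\alpha\rho$ with $\alpha=(1+O(w/n))\sqrt{V/v}$, which is bounded away from zero. If $\alpha\le1$, part 3 of Lemma~\ref{lem:G} gives
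\[
\sigma G_k(\rho')\ge(1+O(w/n))\sqrt{nV}\,G-O(\log n)=\sqrt{nV}\,G-O(\log n).
\]
If $\alpha>1$, part 1 of Lemma~\ref{lem:G} and \eqref{eq:var} give
\[
\sigma G_k(\rho')\ge\sigma G\ge\sqrt{nV}\,G-Kw\eta-o(1),
\]
where $K$ does not depend on $K_1$. Choosing $K_1\ge K$ in \eqref{eq:grid} proves \eqref{eq:claim}.

\subsubsection{Accounting for early stops}
Let $\mc A=\{\tau>t_0\}$. By \eqref{eq:hoef}, $\Prob{\mc A^c\cap\mc S}\le n^{-2}$. By Hoeffding's inequality, $\mathbb P[|\tilde B_{t_0}|>n^{1/3}]\le n^{-2}$; on that event we use only $\Psi\ge0$. Combining \eqref{eq:cost} and \eqref{eq:claim} gives
\begin{equation}
O(1)\ge C\,\E{\tau;\mc A^c}-\mathbb E[\tilde B_{t_0};\mc A]+\Prob{\mc A}\big(\sqrt{nV}\,G-\delta-K\log n\big).
\end{equation}
By optional stopping at $\min\{\tau,t_0\}$, the first two terms on the right equal $\mathbb E[C\tau+\tilde B_\tau;\mc A^c]$. This is at least $-\sum_{t\ge1}\mathbb E[(-\tilde B_t-Ct)^+]\ge-K$, again by Hoeffding's inequality. Since $\Prob{\mc A}\ge1-\epsilon-o(1)$, we conclude that $\delta\ge\sqrt{nV}\,G-O(\log n)$. \hfill\IEEEQED

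\section{Proof of Theorem~\ref{thm:regimes}}\label{app:regimes}
\begin{lemma}\label{lem:eval}
Let $\rho\to\infty$, let $k=k(\rho)\ge1$, and put $\lambda=k-\log^*\rho$, $y_j=\sqrt{\log_{(j)}(\rho^2)}$, and $\kappa=1-\frac12\log(2\pi)$.
\begin{enumerate}
\item If $\lambda\to-\infty$, then $G_k(\rho)=y_k+(\kappa+o(1))/y_k$.
\item If $\lambda$ is bounded, then $G_k(\rho)=\Theta(1)$.
\item If $\lambda\to+\infty$, then $G_k(\rho)=(1+o(1))\sqrt{2\pi}/\lambda+O(e^{-\rho^2/2})$.
\end{enumerate}
\end{lemma}
Theorem~\ref{thm:regimes} follows from Theorem~\ref{thm:main} and this lemma. Indeed, $\log^*\rho=\log^*N+O(1)$ and $y_1^2=\log N+\log\frac{C^2}{V(1-\epsilon)}$, while $y_k^2=\log_{(k)}N+o(1)$ for $k\ge2$ in the first case.

\subsection{Few Grid Points}
In part 1, $y_k\to\infty$, $y_0=\rho$, and $y_{j-1}=e^{y_j^2/2}$.

First let $k=1$. By Lemma~\ref{lem:G}, it suffices to consider points $z$ whose value is at most $y_1+2$. These satisfy $z\le y_1+2$ and $\rho Q(z)\le y_1+3$, so $z=(1+o(1))y_1$. Writing $z^2=y_1^2+2u$, we get
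\[
z+(\rho-z)Q(z)=y_1+\frac1{y_1}\Big((1+o(1))u+(1+o(1))\frac{e^{-u}}{\sqrt{2\pi}}\Big).
\]
The minimum of $u+e^{-u}/\sqrt{2\pi}$ is $\kappa$, which proves the claim for $k=1$.

For $k\ge2$, take $z_i=y_{k+1-i}$ for $i\ge2$, and optimize $z_1$. This gives
\[
G_k(\rho)\le G_1(y_{k-1})+\sum_{j=1}^{k-1}y_{j-1}Q(y_j)\le G_1(y_{k-1})+\sum_{j=1}^{k-1}\frac1{y_j}=y_k+\frac{\kappa+o(1)}{y_k}.
\]
Conversely, consider a grid with value at most $y_k+1$. If $z_{i+1}\ge y_{j-1}/2$ for some $j\le k$, then part 2 of Lemma~\ref{lem:G} gives $Q(z_i)\le2(y_j+2)e^{-y_j^2/2}$. Hence $z_i\ge(1-o(1))y_j$, uniformly in $j$ because $y_j\ge y_k\to\infty$. Induction from $z_{k+1}=y_0$ yields $z_2\ge(1-o(1))y_{k-1}$. The value of the grid is at least
\[
G_1(z_2)\ge G_1((1-o(1))y_{k-1})=y_k+(\kappa+o(1))/y_k.
\]

\subsection{Many Grid Points}
The central part of the grid is handled by the high-resolution calculation of Panter and Dite \cite{panter}. Note that $\frac12(\int\sqrt\phi)^2=\sqrt{2\pi}$.

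\subsubsection{Lower bounds}
We may assume that the grid has value at most 1, so that $z_1\le1$. Fix a large $a$. If $z_i\le u$ and $u\ge a$, then part 2 of Lemma~\ref{lem:G} gives $z_{i+1}\le2/Q(u)\le u'$, where $u'$ is defined by $4u'^2=\exp(4u^2)$. Suppose that $j$ of the points $z_1,\dots,z_k$ exceed $a$. Then $j+1$ exponentiations take $4a^2$ above $\rho$, so $j\ge\log^*\rho-K_a$, where $K_a$ depends only on $a$. Thus at most $\lambda+K_a$ points lie in $[-a,a]$.

Split $[-a,a]$ into $J$ intervals of length $\ell$. Let the $i$-th interval contain $m_i$ grid points, and let $\phi_i$ be the minimum of $\phi$ on it. The points cut this interval into at most $m_i+1$ pieces. On each piece, $q(z)-z$ is at least the distance to the right end of the piece. By the Cauchy--Schwarz inequality,
\[
\E{q(Z)-\min\{Z,\rho\}}\ge\sum_{i=1}^J\frac{\phi_i\ell^2}{2(m_i+1)}\ge\frac{\big(\sum_i\ell\sqrt{\phi_i}\big)^2}{2(\lambda+K_a+J)}.
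\]
This proves the lower bound in part 2. Taking $J$ and $a$ large proves the one in part 3.

\subsubsection{Upper bounds}
The points $\log_{(i)}\rho$ for $1\le i\le\log^*\rho$ ensure that $q(z)\le\max\{1,e^z\}$. If $\lambda$ is bounded and negative, the first $k$ of them ensure that $q(z)\le\max\{K,e^z\}$ for a constant $K$. This proves part 2.

For part 3, fix $a\ge1$ and $\alpha\in(0,1/2)$, and let $m=\lfloor\alpha\lambda\rfloor$. Add the $2m$ points $\pm m/i$ for $i\in[m]$. Place the remaining $\lambda-2m$ points on $[-a,a]$, endpoints included, with density proportional to $\sqrt\phi$. Points above $\rho$ are discarded, which only lowers $q$.

A Riemann sum bounds $\E{q(Z)-Z;|Z|\le a}$ by $(1+o(1))\sqrt{2\pi}/((1-2\alpha)\lambda)$. For $a<|z|\le m$, we have $q(z)-z\le2z^2/m$. The region $|Z|>m$ contributes at most $\mathbb E[e^{|Z|}+|Z|;|Z|>m]=o(1/\lambda)$. Hence
\[
\limsup\lambda G_k(\rho)\le\frac{\sqrt{2\pi}}{1-2\alpha}+\frac2\alpha\E{Z^2;|Z|>a}.
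\]
Let $a\to\infty$ and then $\alpha\to0$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:dense}}\label{app:dense}
\subsection{A Lower Bound on Undetected Errors}
For $s\in\{\frac12,1\}$ and $y$ reachable from $x$, define
\begin{equation}
f_s(x,y)=\sum_{y'\in\langle y\rangle}\frac{P_Y^*(y')}{P_Y^*(\langle y\rangle)}e^{s(\imath(x;y')-\imath(x;y))},\qquad \bar f_s(x)=\E{f_s(x,Y)\mid X=x}.
\end{equation}
Summing over the classes $\mc Y'$ that are reachable from $x$ gives $\bar f_1(x)=1$ and
\[
\bar f_{1/2}(x)=\sum_{\mc Y'}\frac1{P_Y^*(\mc Y')}\Big(\sum_{y\in\mc Y'}P_Y^*(y)e^{\imath(x;y)/2}\Big)^2\le1.
\]
By the Cauchy--Schwarz inequality, equality holds only if $\imath(x;\cdot)$ is constant on each of these classes. Definition~\ref{def:sn} and the compactness of $\Pi$ therefore give a $\theta>0$ such that
\begin{equation}\label{eq:theta}
\sum_xP_X(x)\bar f_{1/2}(x)\le1-4\theta\qquad\text{for all }P_X\in\Pi.
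\end{equation}

\begin{lemma}\label{lem:resample}
Let $t$ be sufficiently large, let $r\le\sqrt t$ be a positive integer, and let $a\in\mathbb R$. Let $\mb x_1,\dots,\mb x_M\in\mc X^t$. Let $\mc D_1,\dots,\mc D_M\subseteq\mc Y^t$ be disjoint sets such that every $\mb y\in\mc D_m$ satisfies
\begin{equation}\label{eq:typ}
a\le\imath(\mb x_m;\mb y)<a+1,\qquad \frac1t\sum_{j=1}^tf_1(x_{m,j},y_j)\le1+\frac1r,\qquad \frac1t\sum_{j=1}^tf_{1/2}(x_{m,j},y_j)\le1-2\theta.
\end{equation}
Put $p_{\rm c}=\frac1M\sum_mP_{Y|X}^t(\mc D_m|\mb x_m)$ and $p_{\rm e}=\frac1M\sum_{m\ne m'}P_{Y|X}^t(\mc D_m|\mb x_{m'})$. Then
\begin{equation}
p_{\rm c}^2\le\frac Kr\,\frac{e^a}M\big(p_{\rm e}+e^{-\theta r/2}\big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $R=(P_Y^*)^t$ and $\mc D=\bigcup_m\mc D_m$. Consider the Markov chain on $\mc Y^t$ that picks $j\in[t]$ uniformly and redraws $y_j$ from $P_Y^*$ conditioned on $\langle y_j\rangle$. Its transition operator $\ms T$ is an average of conditional expectations in $L^2(R)$. So $\ms T$ is self-adjoint, is positive semidefinite, and fixes constants. Splitting $1_{\mc D}$ into its mean and a zero-mean part gives
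\begin{equation}\label{eq:psd}
(1_{\mc D},\ms T^i1_{\mc D})_R\ge R(\mc D)^2\qquad\text{for all }i\ge0,
\end{equation}
where $(\cdot,\cdot)_R$ is the inner product of $L^2(R)$.

Fix $m$, and let $g_m(\mb y)=P_{Y|X}^t(\mb y|\mb x_m)/R(\mb y)$. Wherever $g_m>0$,
\[
(\ms Tg_m^s)(\mb y)=g_m^s(\mb y)\,\frac1t\sum_{j=1}^tf_s(x_{m,j},y_j).
\]
Start the chain at a point $\mb y$ from which $\mc D_m$ can be reached within $r$ steps. Every state visited in the first $r$ steps differs from some point of $\mc D_m$ in at most $2r$ coordinates, and has the same classes as that point. The functions $f_s$ are bounded, and $r/t\le t^{-1/2}\le1/r$. By \eqref{eq:typ}, all these states satisfy
\begin{equation}\label{eq:drift}
\ms Tg_m\le(1+K/r)g_m,\qquad \ms T\sqrt{g_m}\le(1-\theta)\sqrt{g_m}.
\end{equation}

Since $1_{\mc D_m}\le e^{-a/2}\sqrt{g_m}$, the second inequality in \eqref{eq:drift} implies
\begin{equation}\label{eq:diag}
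(\ms T^i1_{\mc D_m})(\mb y)\le e^{1/2}(1-\theta)^i\qquad\text{for }\mb y\in\mc D_m,\ 0\le i\le r.
\end{equation}
The first inequality in \eqref{eq:drift} shows that $(1+K/r)^{-i}g_m$, evaluated at the $i$-th state, is a non-negative supermartingale for $i\le r$. The chain therefore hits $\mc D_m$ within $r$ steps with probability at most $e^Ke^{-a}g_m(\mb y)$. After the first hit, \eqref{eq:diag} bounds the expected number of visits by $e^{1/2}/\theta$. Hence
\begin{equation}\label{eq:green}
\sum_{i=0}^r(\ms T^i1_{\mc D_m})(\mb y)\le Ke^{-a}g_m(\mb y).
\end{equation}
This holds for every $\mb y\in\mc Y^t$, since the left side vanishes at all other starting points.

Sum \eqref{eq:psd} over $r/2\le i\le r$, and expand $1_{\mc D}=\sum_m1_{\mc D_m}$. Use \eqref{eq:green} for the terms with $m\ne m'$ and \eqref{eq:diag} for the rest. The result is
\[
\frac r2R(\mc D)^2\le Ke^{-a}Mp_{\rm e}+Ke^{-\theta r/2}R(\mc D).
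\]
The first condition in \eqref{eq:typ} gives $e^{-a-1}Mp_{\rm c}\le R(\mc D)\le e^{-a}M$, which completes the proof.
\end{IEEEproof}

\subsection{The Information Density at the Stopping Time}
Consider a code with $M=M^*(N,L,\epsilon)$, for any $L\le\infty$ such that $\delta=\delta(N,L)=O(\log n)$. We keep the notation of Appendix~\ref{app:main} and put
\begin{gather}
S_t=\imath(X^t;Y^t),\qquad B_t=S_t-\E{S_t\mid\mc F_0},\qquad \Lambda_t=Ct+B_t,\\
\gamma=\log M+\log n,\qquad \beta=n\,\Prob{\mc C^c,\ \tau>n/2}.
\end{gather}
Note that $\Lambda_t\ge S_t$. Define the exceptional event
\begin{equation}
\mc N=\{\Lambda_t\le\gamma+n^{1/4}\text{ for some }t>t_+\}\cup\big(\mc C\cap\{\tau\le t_-\}\big)\cup\big(\mc C\cap\{\tau\le t_+,\ \eta>n^{-1/5}\}\big).
\end{equation}
For large $A$, Hoeffding's inequality, \eqref{eq:T}, and \eqref{eq:hoef} give $\Prob{\mc N}=O(n^{-2})$. Off $\mc N$, correct decoding with $\Lambda_\tau\le\gamma+n^{1/4}$ implies $t_-<\tau\le t_+$ and $\eta\le n^{-1/5}$.

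\begin{lemma}\label{lem:under}
For such a code, $\E{(\gamma-\Lambda_\tau)^+;\mc C}\le K(1+\sqrt\beta)$.
\end{lemma}
\begin{IEEEproof}
For integers $u\ge1$, let
\[
\mc E_u=\mc C\cap\{\Lambda_\tau<\gamma\}\cap\{\gamma-u\le S_\tau<\gamma-u+1\}.
\]
The expectation is at most $\sum_uu\,\Prob{\mc E_u}$. Given $U$, the stopped output sequences form a prefix-free set. Changing measure to $P_Y^*$ therefore gives $\Prob{\mc E_u}\le e^{\gamma-u+1}/M=ne^{1-u}$. So the terms with $u>2\log n$ sum to $o(1)$.

Fix $u\le2\log n$. Let $\mc T_u$ be the event that the three martingales
\[
B_t,\qquad \sum_{j=1}^t\big(f_1(X_j,Y_j)-1\big),\qquad \sum_{j=1}^t\big(f_{1/2}(X_j,Y_j)-\bar f_{1/2}(X_j)\big)
\]
are at most $u\sqrt n$ in absolute value for all $t\le2n$. The maximal form of Hoeffding's inequality gives $\Prob{\mc T_u^c}\le6e^{-cu^2}$.

On $(\mc E_u\cap\mc T_u)\setminus\mc N$, we have $\Lambda_\tau=nC+O(\log n)$ and $t_-<\tau\le t_+$. Hence $\tau$ belongs to a fixed set of at most $Ku\sqrt n$ integers, all in $(n/2,2n)$. Moreover, the type of $X^\tau$ is within $o(1)$ of $\Pi$. By \eqref{eq:theta}, the pair $(X^\tau,Y^\tau)$ then satisfies \eqref{eq:typ} with
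\[
t=\tau,\qquad a=\gamma-u,\qquad r=\lfloor\sqrt n/(2u)\rfloor.
\]

Fix one of these times $t$ and a value of $U$. Let $\mc D_m$ be the set of outputs on which the decoder stops at time $t$, decides $m$, and \eqref{eq:typ} holds. Since $e^a/M=ne^{-u}$, Lemma~\ref{lem:resample} gives
\[
p_{\rm c}^2\le Ku\sqrt n\,e^{-u}\big(\Prob{\mc C^c,\ \tau=t\mid U}+e^{-\theta r/2}\big).
\]
Average over $U$ and sum over $t$, using the Cauchy--Schwarz inequality for both. This yields
\[
\Prob{(\mc E_u\cap\mc T_u)\setminus\mc N}\le\Big(Ku^2ne^{-u}\big(\beta/n+2ne^{-\theta r/2}\big)\Big)^{1/2}\le Kue^{-u/2}\sqrt{\beta+1}.
\]
Add $\Prob{\mc T_u^c}+\Prob{\mc N}$, multiply by $u$, and sum over $u\le2\log n$.
\end{IEEEproof}

\subsection{Completing the Converse}
The martingale $B_t$ has bounded increments and $\E\tau<\infty$, so $\E{\Lambda_\tau}=C\,\E\tau\le(1-\epsilon)nC$. We split this expectation as
\[
\E{\Lambda_\tau}=\gamma\,\Prob{\mc C}+\E{(\Lambda_\tau-\gamma)^+;\mc C}-\E{(\gamma-\Lambda_\tau)^+;\mc C}+\E{\Lambda_\tau;\mc C^c}.
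\]
By Hoeffding's inequality, $\sum_{t\ge1}\E{(-B_t-Ct/2)^+}\le K$. Hence the last term is at least $\frac C2\E{\tau;\mc C^c}-K$. Since $\beta\le2\E{\tau;\mc C^c}$, Lemma~\ref{lem:under} gives
\[
\E{(\gamma-\Lambda_\tau)^+;\mc C}\le\tfrac C4\E{\tau;\mc C^c}+K.
\]
Using $\Prob{\mc C}\ge1-\epsilon$ and $nC-\gamma=\delta-\log n$, we obtain
\begin{equation}\label{eq:key}
(1-\epsilon)(\delta-\log n)\ge\E{(\Lambda_\tau-\gamma)^+;\mc C}+\tfrac C4\E{\tau;\mc C^c}-K.
\end{equation}
For $L=\infty$, the assumption $\delta=O(\log n)$ holds by \eqref{eq:ppv}. Then \eqref{eq:key} gives $\delta\ge\log n-O(1)$, which matches \eqref{eq:ppv}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}
The achievability part is \eqref{eq:ach}. For the converse, pass to a subsequence along which $L\log n/\sqrt n$ has a limit in $[0,\infty]$. If the limit is $0$, then Lemma~\ref{lem:eval} gives $\sqrt n\,G/\log n\to\infty$, and Theorem~\ref{thm:main} suffices. If it is $\infty$, then $\sqrt n\,G=o(\log n)$, and Theorem~\ref{thm:dense} suffices.

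It remains to treat $L=\Theta(\sqrt n/\log n)$. Here $G=(1+o(1))\sqrt{2\pi}/L$ and $\delta=O(\log n)$. By \eqref{eq:key}, it is enough to show that
\begin{equation}\label{eq:over}
\E{(\Lambda_\tau-\gamma)^+;\mc C}\ge(1-\epsilon)\frac{\sqrt{2\pi nV}}L-o(\log n).
\end{equation}

\subsection{Localization}
By \eqref{eq:key}, the quantities $\E{(\Lambda_\tau-\gamma)^+;\mc C}$, $\E{\tau;\mc C^c}$, and $\beta$ are all $O(\log n)$. Lemma~\ref{lem:under} then gives $\E{(\gamma-\Lambda_\tau)^+;\mc C}=O(\sqrt{\log n})$. Put $\gamma'=\gamma-(\log n)^{2/3}$ and $t'=\lceil n^{1/4}\rceil$, and define
\[
\mc A=\{\tau>t',\ \eta\le n^{-1/5}\}\in\mc F_{t'},\qquad \mc B=\big(\mc C\cap\{\gamma'\le\Lambda_\tau\le\gamma+n^{1/4}\}\big)\setminus\mc N.
\]
Then $\mc B\subseteq\mc A$. By Markov's inequality, $\Prob{\mc C\setminus\mc B}$ and $\Prob{\mc A\setminus\mc C}$ are $o(1)$. Hence $\Prob{\mc A\setminus\mc B}=o(1)$ and $\Prob{\mc A}\ge1-\epsilon-o(1)$.

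Let $\sigma=\sqrt{nv}$, with $v$ as in \eqref{eq:var}. On $\mc A$, we have $v\ge V-o(1)$, $R_{\mb X}=P_Y^*+o(1)$, and $B_{t'}=o(\sqrt n)$. Given $\mc F_{t'}$, and for $t\in[t_-,t_+]$, the variable $B_t-B_{t'}$ is therefore a sum of bounded independent variables with variance $(1+o(1))\sigma^2$.

\subsection{A Lower Bound on the Overshoot}
Fix $a>0$; the estimates below may depend on $a$. Let $I=\int_{-a}^a\sqrt\phi$. On $\mc A$, define
\[
\zeta_t=\frac{(t-n)C}\sigma,\qquad h_t=\frac{I\sigma}L\,\frac{1\{|\zeta_t|\le a\}}{\sqrt{\phi(\zeta_t)}},\qquad \psi_t=(\gamma'+h_t-\Lambda_t)\,1\{\gamma'\le\Lambda_t<\gamma'+h_t\}.
\]
Each $h_t$ is determined by $\mb X$, and is either $0$ or of order $\log n$. On $\mc B$, we have
\[
\Lambda_\tau-\gamma'\ge h_\tau-\psi_\tau\ge h_\tau-\sum_{\ell=1}^L\psi_{n_\ell}.
\]
Therefore,
\begin{equation}\label{eq:dual}
\E{(\Lambda_\tau-\gamma)^+;\mc C}\ge\E{h_\tau;\mc B}-\sum_{\ell=1}^L\E{\psi_{n_\ell};\mc A}-o(\log n).
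\end{equation}

As a function of $\Lambda_t$, $\psi_t$ has total variation $2h_t$. For $|\zeta_t|\le a$, the Berry--Esseen theorem gives, uniformly on $\mc A$,
\[
\E{\psi_t\mid\mc F_{t'}}=(1+o(1))\frac{h_t^2\phi(\zeta_t)}{2\sigma}+O\Big(\frac{h_t}{\sqrt n}\Big)=(1+o(1))\frac{I^2\sigma}{2L^2}.
\]
For all other $t$, $\psi_t=0$. So the sum in \eqref{eq:dual} is at most $\E{I^2\sigma/(2L);\mc A}+o(\log n)$.

On $\mc B$, we have $\sigma\zeta_\tau=-B_\tau+o(\sqrt n)$ and $t_-<\tau\le t_+$. By Kolmogorov's inequality, $\max_{t_-\le t\le t_+}|B_t-B_{t_-}|/\sqrt n\to0$ in probability. Given $\mc F_{t'}$, the variable $-B_{t_-}/\sigma$ is asymptotically standard Gaussian, uniformly on $\mc A$. The function $1\{|z|\le a\}/\sqrt{\phi(z)}$ is bounded, is continuous except at $\pm a$, and has Gaussian mean $I$. It follows that
\[
\E{h_\tau;\mc B}=\E{I^2\sigma/L;\mc A}+o(\log n).
\]
The right side of \eqref{eq:dual} is thus at least $(1-\epsilon)I^2\sqrt{nV}/(2L)-o(\log n)$. Since $I^2/2\to\sqrt{2\pi}$ as $a\to\infty$, this proves \eqref{eq:over}. \hfill\IEEEQED

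\end{document}
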